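\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\yoneda}{\mathsf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\Tth}{\mathscr{T}}
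\newcommand{\mT}{\mathbb{T}}
\newcommand{\Txi}{T_{\!\xi}}
\newcommand{\Cat}[1]{#1\text{-}\mathsf{Cat}}
\newcommand{\CatSep}[1]{#1\text{-}\mathsf{Cat}_{\mathrm{sep}}}
\newcommand{\CocomplSep}[1]{#1\text{-}\mathsf{Cocont}_{\mathrm{sep}}}
\newcommand{\mate}[1]{{\ulcorner #1\urcorner}}
\newcommand{\ext}{\mathbin{{\circ}\mkern-4mu{-}}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\krelto}{\rightharpoonup}
\newcommand{\kmodto}{\mathrel{\ooalign{$\relbar\joinrel\rightharpoonup$\cr\hfil$\circ$\hfil\cr}}}
\newcommand{\Rw}{\Rightarrow}

\begin{document}

\title{Injective Spaces via a Closure Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18C15, 18D20, 18B35, 54B30, 54A20}
\keywords{Topological theory, module, injective space, weighted colimit, split coequaliser, monadicity}

\begin{abstract}
D.~Hofmann proved that, for every strict topological theory, the injective spaces coincide with the cocomplete ones, and that the separated ones among them, with left adjoint maps, form a monadic category over $\SET$. We give a short proof of this theorem. The main step is a formula: if two left adjoints $f\dashv u$ and $g\dashv v$ have a split coequaliser in $\SET$, then $f\cdot v\cdot g\cdot u$ sends each point to the largest point identified with it. The quotient is therefore a retract, and so inherits injectivity. Monadicity over sets, over separated $\V$-categories and over separated spaces follows from one application of Beck's theorem.
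\end{abstract}

\maketitle

\section*{Introduction}

The closure operator of the title is familiar from order theory. If $q:X\to Q$ is a surjective map of complete lattices which preserves suprema, then each fibre of $q$ has a largest element. Choosing these elements identifies $Q$ with the fixed points of a closure operator on $X$ (see \cite{JT84}), so that the quotient can be treated as a subobject. This is attractive in topology, where the convergence of a quotient is hard to describe and that of a subspace is not. However, it helps only if the closure operator is continuous. The point of this note is that, for the quotients which occur in Beck's monadicity theorem, continuity needs no proof: the closure operator is a composite of four continuous maps.

We use this observation to reprove the main theorem of Hofmann's paper \cite{Hof08}. That theorem carries results of Scott \cite{Sco72} and Day \cite{Day75} on injective T$_0$-spaces over to the $\Tth$-categories of a strict topological theory $\Tth=(\mT,\V,\xi)$, which include ordered sets and metric, topological and approach spaces. It has three parts.
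\begin{enumerate}
\item[(A)] A $\Tth$-category $X$ is injective if and only if it is cocomplete, if and only if its Yoneda functor $X\to\hat X$ has a left inverse, if and only if this functor has a left adjoint.
\item[(B)] The presheaf $\Tth$-category $\hat X$ is the free cocomplete $\Tth$-category on $X$, and the resulting monad is of Kock--Z\"oberlein type.
\item[(C)] The category $\CocomplSep{\Tth}$ of separated cocomplete $\Tth$-categories and left adjoint $\Tth$-functors is monadic over $\SET$, over $\CatSep{\V}$ and over $\CatSep{\Tth}$.
\end{enumerate}
We obtain (A) in Theorem~\ref{CharCocompl}, (B) in Theorem~\ref{Kan} and Corollary~\ref{KZ}, and (C) in Theorem~\ref{Monadic}, with no additional hypothesis on $\Tth$.

The difficult part is monadicity over $\SET$. In \cite[Subsection~2.6]{Hof08} one forms the quotient by an equivalence relation among $\Tth$-graphs, shows that the quotient map and an associated $\V$-functor are proper, computes from this a split fork of presheaf categories, and then descends the supremum map along that fork. Clementino and Hofmann \cite{CH08} follow the same path for a class of weights. Another route starts from the algebras: Seal \cite{Sea10} identifies the algebras of suitable order-adjoint monads with injective Kleisli monoids. To apply this to $\Tth$-categories one first has to present them as Kleisli monoids for the discrete presheaf monad (see \cite[Chapter~IV]{HST14} and \cite{HS15}). For categories enriched in a quantaloid, monadicity over typed sets is proved by Pu and Zhang \cite{PZ15}. Closest in method to our argument is the treatment of continuous $[0,1]$-lattices by Yu and Zhang \cite[Lemma~5.23 and Proposition~5.24]{YZ21}. They also apply Beck's theorem and realise the quotient as the image of a kernel operator, whose continuity they derive from properties of the congruence. Our contribution is the formula of Lemma~\ref{Key}, which makes such a verification unnecessary and of which we know no earlier use. Its proof involves only adjunctions between ordered sets. It replaces the graphs, proper maps and presheaf computations, as well as the separate arguments which \cite{Hof08} gives for the three base categories.

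For (A) and (B) we keep the line of reasoning of \cite{Hof08} and shorten the preparation. We define the structure of $\hat X$ as the extension of the evaluation relation along itself, as one does for quantaloid-enriched categories \cite{Stu05}. The Yoneda lemma is then a substitution rule, and we need neither tensor products, nor exponentials, nor duals of $\Tth$-categories. Two results are used without proof: the basic properties of the extension of $T$ to $\V$-relations, on which the notion of $\Tth$-category rests, and Beck's theorem. Both are stated below.

\section{The Setting}

Subsections~\ref{Theories}--\ref{Modules} contain standard material from \cite{Hof07,CH07,Hof08}. We include the short verifications so that the proof can be checked without these papers.

\subsection{Topological theories}\label{Theories}
Let $\V=(\V,\otimes,k)$ be a commutative quantale with $\bot<k$, and let $\hom(w,-)$ be the right adjoint of $w\otimes-$. A \emph{$\V$-relation} $r:X\relto Y$ is a map $X\times Y\to\V$. Such relations are ordered pointwise, are composed by $s\cdot r(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$, and have transposes $r^\circ(y,x)=r(x,y)$. A map $f$ is identified with its graph, with values $k$ and $\bot$. Then $f\dashv f^\circ$, and $g^\circ\cdot r\cdot f(x,y)=r(f(x),g(y))$.

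We fix a \emph{strict topological theory} $\Tth=(\mT,\V,\xi)$. Thus $\mT=(T,e,m)$ is a monad on $\SET$ for which the $T$-images of pullbacks and the naturality squares of $m$ are weak pullbacks, and $\xi:T\V\to\V$ is a $\mT$-algebra structure for which $\otimes$ and $k$ are homomorphisms and the maps $\V^X\to\V^{TX}$, $\varphi\mapsto\xi\cdot T\varphi$, are monotone and natural with respect to direct images. By \cite{Hof07}, the formula
\[
\Txi r(\frx,\fry)=\bigvee\{\xi\cdot Tr(\frw)\mid \frw\in T(X\times Y),\ T\pi_1(\frw)=\frx,\ T\pi_2(\frw)=\fry\}
\]
defines a monotone functor on $\V$-relations which agrees with $T$ on maps, commutes with transposition, and satisfies
\begin{equation}\label{Nat}
e_Y\cdot r\le\Txi r\cdot e_X\qquad\text{and}\qquad \Txi\Txi r\cdot m_X^\circ=m_Y^\circ\cdot\Txi r
\end{equation}
for all $r:X\relto Y$. Our proofs use nothing else about $\Tth$.

\subsection{$\Tth$-relations}
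A \emph{$\Tth$-relation} $\alpha:X\krelto Y$ is a $\V$-relation $TX\relto Y$. Its \emph{Kleisli convolution} with $\beta:Y\krelto Z$ is $\beta\circ\alpha=\beta\cdot\Txi\alpha\cdot m_X^\circ$. By \eqref{Nat} and the monad laws, this monotone operation is associative, $\alpha\circ e_X^\circ=\alpha$ and $\alpha\le e_Y^\circ\circ\alpha$. The \emph{extension} of $\gamma:X\krelto Z$ along $\alpha$ is the $\Tth$-relation $\gamma\ext\alpha:Y\krelto Z$ given by
\[
(\gamma\ext\alpha)(\fry,z)=\bigwedge_{\frX\in TTX}\hom\bigl(\Txi\alpha(\frX,\fry),\gamma(m_X(\frX),z)\bigr),
\]
so that $\beta\circ\alpha\le\gamma$ if and only if $\beta\le\gamma\ext\alpha$. Let $f$ be a map into $Y$ and $g$ a map into $Z$. Since $\Txi(f^\circ\cdot\alpha)=(Tf)^\circ\cdot\Txi\alpha$, substitution in this formula gives
\begin{equation}\label{Subst}
g^\circ\cdot(\gamma\ext\alpha)\cdot Tf=(g^\circ\cdot\gamma)\ext(f^\circ\cdot\alpha).
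\end{equation}

\subsection{$\Tth$-categories and $\Tth$-modules}\label{Modules}
A \emph{$\Tth$-category} $X=(X,a)$ is a set with a $\Tth$-relation $a:X\krelto X$ satisfying $e_X^\circ\le a$ and $a\circ a\le a$. A map $f:(X,a)\to(Y,b)$ is a \emph{$\Tth$-functor} if $a\le f^\circ\cdot b\cdot Tf$, and is \emph{fully faithful} if equality holds. This defines the category $\Cat{\Tth}$; for the identity monad we get $\Cat{\V}$. The \emph{discrete} $\Tth$-category $X_D=(X,e_X^\circ)$ is free on the set $X$. In particular, the points of a $\Tth$-category are the $\Tth$-functors into it from $G=1_D$.

A \emph{$\Tth$-module} $\varphi:(X,a)\kmodto(Y,b)$ is a $\Tth$-relation with $\varphi\circ a\le\varphi$ and $b\circ\varphi\le\varphi$. Both inequalities are then equalities, so modules form an ordered category whose identities are the structures $a$. Since $\beta\le\beta\circ a$ for every $\beta:X\krelto Y$, a module $\varphi$ satisfies
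\begin{equation}\label{ExtId}
\varphi\ext a=\varphi.
\end{equation}

For a map $f$ from a set $X$ to a $\Tth$-category $(Y,b)$, put $f_*=b\cdot Tf$ and $f^*=f^\circ\cdot b$. The definition of convolution and \eqref{Nat} give
\[
\varphi\circ f_*=\varphi\cdot Tf\quad\text{if }\varphi\circ b=\varphi,\qquad\qquad
f^*\circ\psi=f^\circ\cdot\psi\quad\text{if }b\circ\psi=\psi.
\]
Hence $b\circ f_*=f_*$, $f^*\circ b=f^*$ and $f^*\circ f_*=f^\circ\cdot b\cdot Tf$. Also $f_*\circ f^*\le b$, because $Tf\cdot(Tf)^\circ\le 1$. It follows that $f^\circ\cdot b\cdot Tf$ is a $\Tth$-category structure on $X$, the one \emph{induced} by $f$. If $f:(X,a)\to(Y,b)$ is a $\Tth$-functor, then $a\le f^*\circ f_*$, so $f_*\circ a\le f_*\circ f^*\circ f_*\le f_*$ and likewise $a\circ f^*\le f^*$. Thus $f_*\dashv f^*$ is an adjunction of modules. Moreover, $(g\cdot f)_*=g_*\circ f_*$ and $(g\cdot f)^*=f^*\circ g^*$.

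For parallel $\Tth$-functors, $f\le g$ means $f^*\le g^*$, or equivalently $g_*\le f_*$, and $f\cong g$ means $f\le g\le f$. This order is compatible with composition, and it is the pointwise order for
\[
x\le x'\iff a(-,x)\le a(-,x').
\]
In particular, $\Tth$-functors are monotone. We call $X$ \emph{separated} if its order is antisymmetric (this is ``L-separated'' in \cite{Hof08}), and indicate the full subcategories of separated objects by a subscript. As in any ordered category, $f\dashv g$ means $1\le g\cdot f$ and $f\cdot g\le 1$. This says $g^*\dashv f^*$, and therefore
\[
f\dashv g\iff f_*=g^*.
\]

The \emph{underlying $\V$-category} of $(X,a)$ is $(X,a\cdot e_X)$. It has the same order as $X$: by $x_*\dashv x^*$, the inequality $x^*\le(x')^*$ is equivalent to $e_1^\circ\le(x')^*\circ x_*$, that is, to $k\le a(e_X(x),x')$. The functor $\Cat{\Tth}\to\Cat{\V}$ has the left adjoint $(X,r)\mapsto(X,e_X^\circ\cdot\Txi r)$. Indeed, $e_X^\circ\cdot\Txi r$ lies above $e_X^\circ$, and by \eqref{Nat} its convolution with itself is $e_X^\circ\cdot\Txi(r\cdot r)\le e_X^\circ\cdot\Txi r$. Passing to induced structures, the universal property reduces to
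\[
e_X^\circ\cdot\Txi r\le a\iff r\le a\cdot e_X
\]
for $\Tth$-category structures $a$ on $X$. This holds because $r\le e_X^\circ\cdot\Txi r\cdot e_X$ and, since $Te_X\le m_X^\circ$, also $e_X^\circ\cdot\Txi(a\cdot e_X)\le e_X^\circ\circ a\le a$.

\subsection{Presheaves}
Let $X=(X,a)$ be a $\Tth$-category, and let $\hat X$ be the set of all modules $X\kmodto G$, regarded as maps $TX\to\V$. The columns $\varphi(-,y)=y^\circ\cdot\varphi$ of a $\Tth$-relation $\varphi:X\krelto Y$ satisfy
\[
(y^\circ\cdot\varphi)\circ a=y^\circ\cdot(\varphi\circ a)\qquad\text{and}\qquad
e_1^\circ\circ(y^\circ\cdot\varphi)=y^\circ\cdot(e_Y^\circ\circ\varphi),
\]
the latter because $Ty\cdot e_1=e_Y\cdot y$. As in the discrete case treated in \cite{HS15}, we conclude that
\begin{equation}\label{Columns}
\text{all columns of $\varphi$ lie in $\hat X$}\iff\varphi\circ a\le\varphi\ \text{ and }\ e_Y^\circ\circ\varphi\le\varphi.
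\end{equation}
We now define the \emph{evaluation} $\eps:X\krelto\hat X$ and the structure $\hat a$ on $\hat X$ by
\[
\eps(\frx,\psi)=\psi(\frx)\qquad\text{and}\qquad\hat a=\eps\ext\eps.
\]
By \eqref{Columns}, $\eps\circ a\le\eps$ and $e_{\hat X}^\circ\le\hat a$. From $\hat a\circ\eps\le\eps$ we get $\hat a\circ\hat a\circ\eps\le\eps$, that is, $\hat a\circ\hat a\le\hat a$. Hence $\hat X=(\hat X,\hat a)$ is a $\Tth$-category and $\eps:X\kmodto\hat X$ is a module. Again by \eqref{Columns}, each module $\varphi:X\kmodto Y$ determines a map
\[
\mate{\varphi}:Y\to\hat X,\quad y\mapsto\varphi(-,y),
\]
the only one with $\mate{\varphi}^\circ\cdot\eps=\varphi$. The \emph{Yoneda functor} is $\yoneda_X=\mate{a}:X\to\hat X$.

\begin{lemma}[Yoneda]\label{Yoneda}
Let $X=(X,a)$ be a $\Tth$-category.
\begin{enumerate}
\item For each module $\varphi:X\kmodto(Y,b)$, the map $\mate{\varphi}$ is a $\Tth$-functor with $\mate{\varphi}_*=\eps\ext\varphi$ and $\mate{\varphi}^*=\varphi\ext\eps$.
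\item $(\yoneda_X)_*=\eps$, and $\yoneda_X$ is fully faithful.
\item The order of $\hat X$ is the pointwise order of maps $TX\to\V$. In particular, $\hat X$ is separated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Rule \eqref{Subst} gives both formulas, and also $\mate{\varphi}^\circ\cdot\hat a\cdot T\mate{\varphi}=\varphi\ext\varphi\ge b$.

(2) By the first assertion and \eqref{ExtId}, $(\yoneda_X)_*=\eps\ext a=\eps$. Hence $\yoneda_X^\circ\cdot\hat a\cdot T\yoneda_X=\yoneda_X^\circ\cdot\eps=a$.

(3) Each of $\hat a(-,\psi)=\psi\ext\eps$ and $\psi=\hat a(T\yoneda_X(-),\psi)$ depends monotonically on the other.
\end{proof}

\begin{remark}
This is the presheaf $\Tth$-category of \cite{Hof08}. There, the same set inherits its structure from an exponential $\V^{|X|}$, whose structure at $(\frp,\psi)$ is
\[
\bigwedge\bigl\{\hom\bigl(\xi\cdot T\ev(\frq),\psi(m_X\cdot T\pi_1(\frq))\bigr)\bigm|\frq\in T(TX\times\V^{|X|}),\ T\pi_2(\frq)=\frp\bigr\}.
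\]
Collecting the terms with the same $T\pi_1(\frq)$ turns this into $(\ev\ext\ev)(\frp,\psi)$, and by \eqref{Subst} the restriction to $\hat X$ is $\eps\ext\eps$.
\end{remark}

\section{Cocomplete $\Tth$-categories}

\subsection{Injectivity and cocompleteness}
A $\Tth$-category $X$ is \emph{injective} if every $\Tth$-functor $h:A\to X$ extends along every fully faithful $j:A\to B$, in the sense that $g\cdot j\cong h$ for some $\Tth$-functor $g:B\to X$. A \emph{colimit} of $h:A\to X$ weighted by $\psi:A\kmodto Z$ is a $\Tth$-functor $g=\colim(\psi,h):Z\to X$ with $g_*=h_*\ext\psi$, and $X$ is \emph{cocomplete} if all these colimits exist. The cycle of implications below is that of \cite[Theorem~2.6]{Hof08}, where the idea of the second step is credited to I.~Stubbe.

\begin{theorem}\label{CharCocompl}
For a $\Tth$-category $X=(X,a)$, these four conditions are equivalent.
\begin{enumerate}
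\item[(i)] $X$ is injective.
\item[(ii)] $\Sup\cdot\yoneda_X\cong 1_X$ for some $\Tth$-functor $\Sup:\hat X\to X$.
\item[(iii)] $\Sup\dashv\yoneda_X$ for some $\Tth$-functor $\Sup:\hat X\to X$.
\item[(iv)] $X$ is cocomplete.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rw$(ii) Extend $1_X$ along the fully faithful $\yoneda_X$.

(ii)$\Rw$(iii) Since $\Sup$ is a $\Tth$-functor and $(\Sup\cdot\yoneda_X)_*=a$,
\[
\eps=\hat a\cdot T\yoneda_X\le\Sup^\circ\cdot a\cdot T(\Sup\cdot\yoneda_X)=\Sup^\circ\cdot a.
\]
This says $\psi\le a(-,\Sup(\psi))$ for all $\psi\in\hat X$, that is, $1_{\hat X}\le\yoneda_X\cdot\Sup$.

(iii)$\Rw$(iv) Given $h:A\to X$ and $\psi:A\kmodto Z$, put $\varphi=\psi\circ h^*$. By $h_*\dashv h^*$, a $\Tth$-relation $\beta$ satisfies $\beta\circ\varphi\le a$ exactly when $\beta\circ\psi\le h_*$, so $a\ext\varphi=h_*\ext\psi$. Now $\Sup_*=\yoneda_X^*$, Lemma~\ref{Yoneda} and \eqref{Subst} give
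\[
(\Sup\cdot\mate{\varphi})_*=\yoneda_X^*\circ\mate{\varphi}_*=\yoneda_X^\circ\cdot(\eps\ext\varphi)=a\ext\varphi=h_*\ext\psi.
\]

(iv)$\Rw$(i) Given $h:A\to X$ and a fully faithful $j:A\to B$, let $g=\colim(j_*,h)$. As $j^\circ\cdot j_*$ is the structure of $A$, rules \eqref{Subst} and \eqref{ExtId} give
\[
(g\cdot j)_*=(h_*\ext j_*)\cdot Tj=h_*\ext(j^\circ\cdot j_*)=h_*.\qedhere
\]
\end{proof}

\subsection{Kan extension}

\begin{theorem}\label{Kan}
Let $X$ be a $\Tth$-category. Then $\hat X$ is cocomplete. For cocomplete $Y$, the assignment $l\mapsto l\cdot\yoneda_X$ is an equivalence from the ordered set of left adjoint $\Tth$-functors $\hat X\to Y$ to $\Cat{\Tth}(X,Y)$. The left adjoint $f_L$ corresponding to $f:X\to Y$ has right adjoint $\mate{f_*}$.
\end{theorem}
\begin{proof}
A $\Tth$-functor $h:A\to\hat X$ equals $\mate{\varphi}$ for the module $\varphi=h^*\circ\eps$. If $j:A\to B$ is fully faithful, then $\mate{j_*\circ\varphi}\cdot j=\mate{j^*\circ j_*\circ\varphi}=h$. Thus $\hat X$ is injective, hence cocomplete.

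If $l:\hat X\to Y$ has a right adjoint $r$, then $(l\cdot\yoneda_X)_*=r^*\circ\eps=r^\circ\cdot\eps$, that is,
\begin{equation}\label{RightAdj}
r=\mate{(l\cdot\yoneda_X)_*}.
\end{equation}
For two such adjunctions we therefore have $l\le l'\iff r'\le r\iff l\cdot\yoneda_X\le l'\cdot\yoneda_X$. Finally, given $f:X\to Y$, put $f_L=\colim(\eps,f)$. Then $(f_L)_*=f_*\ext\eps=\mate{f_*}^*$, so $f_L\dashv\mate{f_*}$, and \eqref{RightAdj} yields $f_L\cdot\yoneda_X\cong f$.
\end{proof}

\begin{corollary}\label{KZ}
The inclusions of $\CocomplSep{\Tth}$ into $\Cat{\Tth}$ and $\CatSep{\Tth}$ have the left adjoint $X\mapsto\hat X$, with unit $\yoneda$. The induced monads are of Kock--Z\"oberlein type \cite{Koc95}: the assignment $f\mapsto\hat f$ is monotone, and $\widehat{\yoneda_X}\le\yoneda_{\hat X}$.
\end{corollary}
\begin{proof}
For separated $Y$, the equivalence of Theorem~\ref{Kan} is an order isomorphism. This gives the adjunctions, and shows that $\hat f=(\yoneda_Y\cdot f)_L$ is monotone in $f$. The multiplication $\mu_X=(1_{\hat X})_L$ is left adjoint to $\mate{\hat a}=\yoneda_{\hat X}$, whence $\widehat{\yoneda_X}\le\yoneda_{\hat X}\cdot\mu_X\cdot\widehat{\yoneda_X}=\yoneda_{\hat X}$.
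\end{proof}

\subsection{Split coequalisers of left adjoints}
In this subsection $f,g:A\to X$ are $\Tth$-functors with right adjoints $f\dashv u$ and $g\dashv v$, and $X$ is separated. We assume that $f$ and $g$ have a \emph{split coequaliser} in $\SET$. That is, we are given a set $Q$ and maps
\[
\xymatrix@C=4em{A\ar@<0.5ex>[r]^{f}\ar@<-0.5ex>[r]_{g} & X\ar[r]^{q}\ar@/_1.6pc/[l]_{t} & Q\ar@/_1.6pc/[l]_{s}}
\]
such that
\[
q\cdot f=q\cdot g,\qquad q\cdot s=1_Q,\qquad f\cdot t=1_X,\qquad g\cdot t=s\cdot q.
\]
The maps $s$ and $t$ need not even be monotone. The next lemma lets us exchange $s$ for a better section.

\begin{lemma}\label{Key}
The $\Tth$-functor
\[
c=f\cdot v\cdot g\cdot u:X\to X
\]
sends each $x\in X$ to the largest element of $\{z\in X\mid q(z)=q(x)\}$.
\end{lemma}
\begin{proof}
Since $X$ is separated, $g\cdot v\cdot g=g$ and $f\cdot u\cdot f=f$. Composing the second equation with $t$ gives $f\cdot u=1_X$. Hence
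\[
q\cdot c=q\cdot g\cdot v\cdot g\cdot u=q\cdot g\cdot u=q\cdot f\cdot u=q.
\]
Now let $q(z)=q(x)$. From $f(t(x))=x$ we get $t(x)\le u(x)$, and so
\[
g(t(z))=s(q(z))=s(q(x))=g(t(x))\le g(u(x)).
\]
Therefore $t(z)\le v\cdot g\cdot u(x)$, and applying $f$ gives $z\le c(x)$.
\end{proof}

\begin{proposition}\label{Coeq}
There is exactly one separated $\Tth$-category structure on $Q$ for which $q$ is a left adjoint $\Tth$-functor, and the right adjoint $i$ of $q$ satisfies $q\cdot i=1_Q$. If $A$ and $X$ belong to $\CocomplSep{\Tth}$, then so does $Q$, and $q$ is the coequaliser of $f$ and $g$ in this category.
\end{proposition}
\begin{proof}
Let $i:Q\to X$ choose the largest element of each fibre of $q$. By Lemma~\ref{Key},
\[
q\cdot i=1_Q\qquad\text{and}\qquad i\cdot q=c\ge 1_X.
\]
Give $Q$ the structure induced by $i$; it is separated since $i$ is monotone and one-to-one. Then $q$ is a $\Tth$-functor because $i\cdot q=c$ is one, and the displayed formulas say $q\dashv i$. Conversely, suppose that $q\dashv r$ for some separated structure on $Q$. Then $q\cdot r=1_Q$ as $q$ is surjective, and $1_X\le r\cdot q$, so $r=i$. Having the $\Tth$-functor $q$ as a left inverse, $r$ is fully faithful. So the structure is the one induced by $i$.

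A retract of an injective $\Tth$-category is injective, hence $Q$ is cocomplete if $X$ is. Let $h:X\to Y$ satisfy $h\cdot f=h\cdot g$ and have a right adjoint $w$. As a map, $h$ factors uniquely through $q$, and the factor must be $h\cdot i$. This $\Tth$-functor is left adjoint to $q\cdot w$, since
\[
h\cdot i\cdot q\cdot w=h\cdot w\le 1_Y\qquad\text{and}\qquad 1_Q=q\cdot i\le q\cdot w\cdot h\cdot i.\qedhere
\]
\end{proof}

\subsection{Cocomplete $\Tth$-categories as algebras}
We use Beck's theorem in the form of \cite[Theorem~VI.7.1]{Mac98}. Let $U:\mathsf{C}\to\B$ be a functor with a left adjoint. Suppose that, for every parallel pair $f,g$ in $\mathsf{C}$ with codomain $X$, each split coequaliser of $Uf,Ug$ is the image of exactly one morphism with domain $X$, and that this morphism is a coequaliser of $f,g$. Then $U$ is \emph{strictly monadic}: the comparison functor from $\mathsf{C}$ to the category of Eilenberg--Moore algebras is an isomorphism.

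\begin{theorem}\label{Monadic}
Let $\B$ be any of $\SET$, $\Cat{\V}$, $\CatSep{\V}$, $\Cat{\Tth}$ and $\CatSep{\Tth}$. Then the forgetful functor $U:\CocomplSep{\Tth}\to\B$ is strictly monadic.
\end{theorem}
\begin{proof}
Corollary~\ref{KZ} provides a left adjoint, if we first replace a set or a $\V$-category by the free $\Tth$-category on it (Subsection~\ref{Modules}). Let $f,g:A\to X$ be in $\CocomplSep{\Tth}$, and let $q:UX\to Q_0$ be a split coequaliser of $Uf,Ug$ in $\B$, with section $s$. It is a split coequaliser in $\SET$ as well. By Proposition~\ref{Coeq}, the map $q$ lifts in exactly one way to a morphism $X\to Q$ of $\CocomplSep{\Tth}$, and this morphism is a coequaliser of $f,g$. It remains to see that $UQ=Q_0$. The identity map is a morphism of $\B$ in both directions, as $q\cdot i:UQ\to UX\to Q_0$ and as $q\cdot s:Q_0\to UX\to UQ$. Hence the two structures coincide.
\end{proof}

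This completes the proof of (A), (B) and (C). Like every monadic category over $\SET$, the category $\CocomplSep{\Tth}$ is complete and cocomplete. We close with two remarks on which nothing above depends.

\begin{remark}
The monad on $\SET$ sends $X$ to $\widehat{X_D}$. Let $(X,a)$ be separated and cocomplete. Its algebra structure $\alpha:\widehat{X_D}\to X$ is the left adjoint extension of the identity map $X_D\to X$, so by Theorem~\ref{Kan} it has the right adjoint $x\mapsto a(-,x)$. Since $\alpha$ is surjective, the space is recovered from the algebra by
\[
a(-,x)=\max\{\psi\in\widehat{X_D}\mid\alpha(\psi)=x\}.
\]
\end{remark}

\begin{remark}
Lemma~\ref{Key} also replaces the construction of coequalisers in the relative versions of the theorem, where only weights in a class $\Phi$ are allowed: the inhabited modules in \cite[Subsection~2.7]{Hof08}, or a class satisfying (Ax~1)--(Ax~4) in \cite{CH08}. We do not reprove the other steps of these versions. They show that the $\Phi$-cocomplete $\Tth$-categories form an injectivity class, and that surjective $\Phi$-cocontinuous $\Tth$-functors between them are left adjoint. In Beck's theorem it suffices to consider reflexive pairs \cite[Section~3.3]{BW85}, and both members of such a pair are surjective. So the lemma applies, $Q$ is a retract of $X$ and hence $\Phi$-cocomplete, and the left adjoint $q$ preserves colimits. In particular $\colim(\psi,d)=q\cdot\colim(\psi,i\cdot d)$ for a diagram $d$ in $Q$ and $\psi\in\Phi$. Consequently $h\cdot i$ is $\Phi$-cocontinuous whenever $h=h\cdot i\cdot q$ is.
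\end{remark}

\end{document}
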